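\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\OO}{{\cal O}}
\newcommand{\GG}{{\cal G}}
\newcommand{\VV}{{\cal V}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cx}{\operatorname{cx}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Pf}{\noindent {\it Proof}}
\newcommand{\ed}{\qed\vspace{3mm}}

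\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Linear matrix factorizations on projective varieties and the complexity of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a locally contractible linear matrix factorization on an arbitrary
projective variety of dimension $m$ has size at least $2^{\lfloor m/2\rfloor}$, and that this
is sharp for every $m$. By the same method we show that, over any finite group scheme, the
complexity of an $n$-dimensional module differs from that of the trivial module by at most
$2\log_2 n+2$. We also obtain an analogous bound for Lie superalgebras.
\end{abstract}

\section*{Introduction}

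A module with a small support variety tends to have a large dimension. Let $G$ be a finite group
scheme over a field $k$ of characteristic $p$, and let $M\neq 0$ be a finite-dimensional
$G$-module. Recall that the complexity $\cx(M)$ is the rate of growth of a minimal projective
resolution of $M$, or equivalently the dimension of its support variety. Thus,
$$c=\cx(k)-\cx(M)$$
is the codimension of the support of $M$. If $G$ is a finite group then $p^c$ divides $\dim M$,
as follows from the theory of rank varieties \cite{Carlson}. For group schemes this is false: the
Steinberg module over ${\mathfrak{sl}}_2$ has dimension $p$ and $c=2$. Bounds with half of the
codimension in the exponent are known in special situations, such as Premet's theorem on
reductive Lie algebras \cite{Premet} and the theorem of Boe, Kujawa and Nakano on detecting
subalgebras of Lie superalgebras \cite{BKN}.

The problem we settle here is whether $\dim M$ must be exponential in $c$ for {\it all} finite
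group schemes. For finite groups one finds a linear subspace that meets the support only at the
origin, and restricts $M$ to the algebra it generates. In general the support variety of the
trivial module is a singular cone that may contain no planes, and counting equations gives only
$c\le(\dim M)^2$. What one does have is a complete $(c-1)$-dimensional family of nilpotent
operators on $M$, defined up to scalars, whose Jordan blocks all have size $p$. So the question
is how large such a complete family can be.

In its simplest form this is a question about matrix factorizations in the sense of
Eisenbud \cite{Eisen}. Let $A$ and $B$ be $r\times r$ matrices of linear forms such that
$AB=BA=W\cdot\id$. If this identity holds on $\P^m$ and the quadratic form $W$ is nondegenerate,
then $(A,B)$ is a graded Clifford module, so $r\ge 2^{\lfloor m/2\rfloor}$. Our main result
(see Theorem \ref{main-thm}) is that the same bound holds when the identity is required only on
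a projective variety $Y$ of dimension $m$, provided the factorization is contractible at every
point of $Y$. The variety and the ground field are arbitrary, and $W$ may be zero. We also prove
a similar bound for complete subvarieties of projectivized nilpotent orbits with equal Jordan
blocks (see Theorem \ref{orbit-thm}).

The answer to the original problem follows (see Theorem \ref{group-thm}). For every finite group
scheme and every module with $c\ge 1$ one has
$$\dim M\ge 2^{\lceil c/2\rceil}\ \text{ if } p=2, \qquad
\dim M\ge \frac{3p}{16}\cdot 2^{\lceil c/2\rceil}\ \text{ if } p>2.$$
The first inequality is sharp for every $c$. It also holds for modules over any
finite-dimensional Lie superalgebra, with $c$ the codimension of the associated variety of Duflo
and Serganova \cite{DS} (see Theorem \ref{super-thm}).

The closest results in commutative algebra concern ranks of complexes and factorizations.
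The number $2^{\lfloor m/2\rfloor}$ is the minimal size predicted by the conjecture of Buchweitz,
Greuel and Schreyer \cite{BGS} for a nontrivial factorization of a smooth form in $m+1$
variables; see \cite{LRT,DRV} for recent bounds in the case of Ulrich bundles. Avramov, Buchweitz
and Iyengar \cite{ABI} conjectured the bound $2^c$ for differential modules with a free flag.
VandeBogert \cite{VdB} proved it over regular rings of characteristic $2$, and it fails in other
characteristics \cite{IW}. The differential modules that arise for us have no flags in general,
and the base is singular.

Two questions remain open. We do not prove the Buchweitz--Greuel--Schreyer conjecture, which
allows entries of arbitrary degrees. Also, for odd $p$ we do not determine the best base of the
exponential: it lies between $\sqrt 2$ and $\sqrt p$.

The proofs combine three known techniques. We test a complex against line bundles on
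$(\P^1)^m$, as in the Boij--S\"oderberg theory of Eisenbud and Schreyer \cite{ES} and its
extension to complexes by Eisenbud and Erman \cite{EE}. We use the Frobenius morphism to carry
this out on an arbitrary variety, following Ma \cite{Ma} and Iyengar, Ma and Walker \cite{IMW}.
The resulting inequalities are homogeneous in the ranks, so by themselves they do not bound the
size. To get a bound we apply them to the eigenspaces of a permutation acting on a tensor power.
The idea of comparing these eigenspaces is the one behind Walker's proof of the total rank
conjecture \cite{Walker}; see also \cite{BMTW} for Adams operations on matrix factorizations.

The paper is organized as follows.
Section \ref{def-sec} contains the definitions and the statement of the main theorem.
In Section \ref{pure-sec} we describe the ranks in an exact pure periodic complex on a projective
variety. In Section \ref{tensor-sec} we construct such complexes from tensor powers of a
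factorization and prove Theorem \ref{main-thm}. Nilpotent orbits are treated in
Section \ref{orbit-sec}. Finally, in Section \ref{support-sec} we derive the bounds for modules.

\

{\it Notations and conventions}.
The ground field $k$ is algebraically closed (complexity does not change under field extensions,
so this is no restriction). A projective variety is a reduced closed subscheme of a projective
space, and $\OO(1)$ is the restriction of the hyperplane bundle. Points of varieties are closed
points. All modules are finite-dimensional, and all matrices have positive size.

\section{Linear matrix factorizations}
\label{def-sec}

Let $Y$ be a projective variety and $W\in H^0(Y,\OO(2))$ a section, possibly zero.

\begin{defi}
A {\it linear matrix factorization} of $W$ of {\it size} $r$ is a $\Z/2$-graded vector space
$V=V_0\oplus V_1$ with $\dim V_0=\dim V_1=r$, together with an odd matrix of linear forms
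$$\de=\begin{pmatrix}0&A\\ B&0\end{pmatrix}$$
acting on $V$, such that $\de^2=W\cdot\id$ on $Y$. It is {\it contractible at a point} $y\in Y$
if there is an odd $h\in\End(V)$ with
\begin{equation}\label{homotopy-eq}
\de(y)h+h\de(y)=\id,
\end{equation}
where $\de(y)$ is the value of $\de$ on a vector representing $y$. It is
{\it locally contractible} if it is contractible at every point of $Y$.
\end{defi}

These are matrix factorizations of a section of a line bundle, as defined in \cite{PV}, with the
underlying bundles $\OO^r$ and $\OO(-1)^r$.
If $W(y)\neq 0$ then \eqref{homotopy-eq} holds with $h=A(y)^{-1}$ on $V_0$ and $h=0$ on $V_1$.
If $W(y)=0$ then contractibility at $y$ means that $\ker\de(y)=\im\de(y)$.

\begin{thm}\label{main-thm}
Let $Y$ be a projective variety of dimension $m$.

(i) Every locally contractible linear matrix factorization on $Y$ has size at least
$2^{\lfloor m/2\rfloor}$.

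(ii) Assume that $k$ has characteristic $2$. Let $N$ be an $n\times n$ matrix of linear forms
such that $N^2=W\cdot\id$ on $Y$. Suppose that for every $y\in Y$ there is a matrix $h$ with
$N(y)h+hN(y)=\id$. Then $n\ge 2^{\lfloor m/2\rfloor+1}$.
\end{thm}

The proof will be given in Section \ref{tensor-sec}.

\begin{rem}
Both bounds are attained for every $m$. Let $Y=\P^{2l+1}$ with coordinates
$x_0,\ldots,x_l,y_0,\ldots,y_l$, let $V$ be the exterior algebra on $\xi_0,\ldots,\xi_l$, and set
$\de=\sum_i(x_i\xi_i+y_i\,\pa/\pa\xi_i)$. This is a factorization of $\sum x_iy_i$ of size $2^l$.
The anticommutators of $\de$ with $\pa/\pa\xi_i$ and $\xi_i$ are $x_i$ and $y_i$, so it is locally
contractible. For $m=2l$ restrict it to a hyperplane.
\end{rem}

\section{Pure complexes on projective varieties}
\label{pure-sec}

In this section we show that the ranks in an exact pure periodic complex on an $m$-dimensional
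variety form a nonnegative combination of the Betti numbers of pure resolutions of length $m+1$.
The result is of the same kind as those in \cite{EE,IMW}. We give a direct proof in the form
that we need.

\begin{defi}
A {\it pure complex} on $Y$ is a doubly infinite complex
$$\ldots\to C_{j+1}\to C_j\to C_{j-1}\to\ldots,\qquad C_j=\OO(-d_j)^{b_j},$$
where $(d_j)$ is a strictly increasing sequence of integers and the differentials are matrices
of homogeneous polynomials. It has {\it period} $s$ if $d_{j+s}-d_j$ does not depend on $j$, and
the ranks and the matrices depend only on $j$ modulo $s$. It is {\it fiberwise exact} if its
fiber at every point of $Y$ is exact.
\end{defi}

Given $(d_j)$ and $m$, we define for every $a\in\Z$ a sequence $\beta^a=(\beta^a_j)_{j\in\Z}$ by
\begin{equation}\label{HK-eq}
\beta^a_j=\prod_{a\le i\le a+m+1,\ i\neq j}\frac{1}{|d_i-d_j|}\quad\text{for } a\le j\le a+m+1,
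\end{equation}
and $\beta^a_j=0$ for other $j$. These are the Herzog--K\"uhl numbers \cite{HK} of the degrees
$d_a,\ldots,d_{a+m+1}$.

\begin{prop}\label{pure-prop}
Let $C$ be a fiberwise exact pure complex of period $s$ on a projective variety $Y$ of dimension
$m\ge 1$. Then there are real numbers $w_a\ge 0$, $a\in\Z$, such that $w_{a+s}=w_a$ and
$$b_j=\sum_{a} w_a\beta^a_j\quad\text{for all } j\in\Z.$$
\end{prop}

For the proof we need two lemmas. Set $T=(\P^1)^m$. For a coherent sheaf $\GG$ on $T$ and
$z\in\Z^m$ we write $\GG(z)=\GG\ot\OO(z_1,\ldots,z_m)$.

\begin{lem}\label{Kunneth-lem}
Let $\GG$ be a coherent sheaf of rank $\ga$ on $T$.

(i) The function $z\mapsto\chi(\GG(z))$ is a polynomial of degree at most $1$ in each variable,
in which $z_1\cdots z_m$ has coefficient $\ga$.

(ii) There is a constant $K$ such that $\dim H^i(\GG(z))\le K\prod_{l=1}^m(1+|z_l|)$ for all $i$
and $z$.
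\end{lem}

\Pf . For line bundles both assertions follow from the K\"unneth formula. By the syzygy theorem
for the $\Z^m$-graded coordinate ring of $T$, every $\GG$ has a finite resolution by direct sums
of line bundles. This gives the general case.
\ed

Let $\Pi$ be the space of real polynomials in $x$ of degree at most $m$, and let
$\ev_d\in\Pi^*$ be the evaluation at $d$. Set
$$P_a(x)=\prod_{l=1}^m(d_{a+l}-x)\in\Pi.$$

\begin{lem}\label{interp-lem}
Suppose that the functionals $\la_j\in\Pi^*$ and the real numbers $b_j$ satisfy
\begin{equation}\label{recursion-eq}
\la_j+\la_{j-1}=b_j\ev_{d_j}\quad\text{for all } j\in\Z.
\end{equation}
Then $b_j=\sum_a w_a\beta^a_j$, where $w_a=(d_{a+m+1}-d_a)\la_a(P_a)$.
\end{lem}

\Pf . Divided differences of order $m+1$ vanish on $\Pi$, so
$\sum_i(-1)^i\beta^a_i\ev_{d_i}=0$. Hence we can set
$$\la^a_j=\sum_{i\le j}(-1)^{j-i}\beta^a_i\ev_{d_i}=-\sum_{i>j}(-1)^{j-i}\beta^a_i\ev_{d_i}.$$
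These functionals satisfy \eqref{recursion-eq} with $\beta^a_j$ in place of $b_j$, and
$\la^a_j=0$ unless $a\le j\le a+m$. For $j>a$ the second expression involves only the points
$d_i$ with $j<i\le j+m$, so $\la^a_j(P_j)=0$. For $j=a$ the first expression gives
$\la^a_a(P_a)=(d_{a+m+1}-d_a)^{-1}$. Let us subtract $\sum_a w_a\la^a_j$ from $\la_j$ and
$\sum_a w_a\beta^a_j$ from $b_j$. We are reduced to showing that if $\la_j(P_j)=0$ for all $j$
then all $b_j$ are zero.

Fix $j$, and let $j-m\le a\le j$. Since $P_a(d_i)=0$ for $a<i\le j$, equation
\eqref{recursion-eq} gives $\la_j(P_a)=\pm\la_a(P_a)=0$. The matrix $(P_a(d_i))$, where
$j-m\le a,i\le j$, is triangular with nonzero diagonal entries, so these $m+1$ polynomials form a
basis of $\Pi$. Thus, $\la_j=0$ for all $j$, and therefore $b_j=0$.
\ed

\noindent
{\it Proof of Proposition \ref{pure-prop}}.
First, we reduce to positive characteristic. The complex is given by finitely many matrices, so
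$Y$ and $C$ are defined over a finitely generated subring $\Lambda\sub k$. The locus in the model
$Y_\Lambda$ where the fiber of the complex is not exact is closed. Its image in $\Spec\Lambda$ is
closed and does not contain the generic point. Choose a closed point outside of this image, over
which the fiber of $Y_\Lambda$ has dimension $m$. The assertion involves only the numbers $m$,
$s$, $b_j$ and $d_j$. So we can replace $Y$ by an $m$-dimensional irreducible component of this
geometric fiber, and assume that $Y$ is integral and $k$ has characteristic $p>0$.

The ranks of two consecutive differentials are lower semicontinuous and have a constant sum,
so they are constant on $Y$. Therefore, $Z_j=\ker(C_j\to C_{j-1})$ is a vector bundle, and we
have exact sequences of vector bundles
\begin{equation}\label{syzygy-eq}
0\to Z_j\to C_j\to Z_{j-1}\to 0.
\end{equation}

Choose a finite linear projection $\pi:Y\to\P^m$, and let $\ga$ be its degree. Let
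$\mu:T\to\P^m$ be the quotient by the symmetric group $S_m$, so that
$\mu^*\OO(1)=\OO(1,\ldots,1)$. Consider $Y'=Y\times_{\P^m}T$ with its finite projections
$g:Y'\to Y$ and $f:Y'\to T$. The sheaf $\GG=f_*\OO_{Y'}$ has rank $\ga$.
For a power $q$ of $p$ let $F_q:Y\to Y$ be the absolute $q$-power Frobenius morphism.
For a vector bundle $\VV$ on $Y$ and $z\in\Z^m$ we set
$$h^i_q(\VV;z)=\frac{1}{\ga q^m}\dim H^i\bigl(Y',\,g^*F_q^*\VV\ot f^*\OO(qz)\bigr),\qquad
\chi_q(\VV;z)=\sum_i(-1)^ih^i_q(\VV;z).$$
The function $\chi_q(\VV;z)$ has degree at most $1$ in each $z_l$ by Lemma \ref{Kunneth-lem}(i)
and the projection formula for $f$. It is symmetric because $S_m$ acts on $Y'$ over $Y$.

Since $g^*F_q^*\OO(1)=f^*\OO(q,\ldots,q)$, we have
\begin{equation}\label{shift-eq}
h^i_q(\VV(-d);z)=h^i_q(\VV;z_1-d,\ldots,z_m-d).
\end{equation}
Hence, Lemma \ref{Kunneth-lem} applied to $\GG$ gives the following for fixed $j$ and $z$ and
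for $q\to\infty$:

(a) the numbers $h^i_q(C_j;z)$ are bounded;

(b) they tend to zero if $z_l=d_j$ for some $l$;

(c) $\chi_q(C_j;z)$ tends to $b_j\prod_l(z_l-d_j)$.

\noindent
The sequences \eqref{syzygy-eq} remain exact after any pull-back, and $Y'$ has no cohomology in
degrees above $m$. It follows that
\begin{equation}\label{bound-eq}
h^i_q(Z_a;z)\le\sum_{l=1}^{m+1-i}h^{i+l-1}_q(C_{a+l};z).
\end{equation}
In particular, by (a), the numbers $\chi_q(Z_a;z)$ are bounded for each $a$ and $z$. Passing to a
subsequence of the powers $q$, we can assume that they converge for all $a$ and $z$. The limit is
a symmetric polynomial of degree at most $1$ in each $z_l$, i.e., a linear combination of $1$ and
the elementary symmetric functions. Thus, there is a unique $\la_a\in\Pi^*$ such that
$$\lim_q\chi_q(Z_a;z)=\la_a\Bigl(\prod_{l=1}^m(z_l-x)\Bigr)\quad\text{for all } z\in\Z^m.$$
The products in the right-hand side span $\Pi$, so \eqref{syzygy-eq} and (c) imply
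\eqref{recursion-eq}. By Lemma \ref{interp-lem}, we get the required decomposition with
$w_a=(d_{a+m+1}-d_a)\la_a(P_a)$.

The number $\la_a(P_a)$ is the limit of $\chi_q(Z_a;z)$ for $z=(d_{a+1},\ldots,d_{a+m})$. For this
$z$ and $i\ge 1$ all the terms in the right-hand side of \eqref{bound-eq} tend to zero by (b).
Hence,
$$\la_a(P_a)=\lim_q h^0_q(Z_a;z)\ge 0.$$
Finally, $Z_{a+s}\simeq Z_a(-t)$, where $t=d_{a+s}-d_a$, so \eqref{shift-eq} gives $w_{a+s}=w_a$.
\ed

For a sequence $(u_j)$ of period $s$ and $\zeta\in\C$ with $\zeta^s=1$ we set
$\hat u(\zeta)=\sum_{j=0}^{s-1}u_j\zeta^j$.

\begin{cor}\label{linear-cor}
In the situation of Proposition \ref{pure-prop} assume that $d_j=j$. Then there is a nonnegative
sequence $(w_j)$ of period $s$ such that
$$\hat b(\zeta)=(1+\zeta)^{m+1}\hat w(\zeta)\quad\text{whenever } \zeta^s=1.$$
\end{cor}

\Pf . In this case $\beta^a_j=\binom{m+1}{j-a}/(m+1)!$. After rescaling $w$ we have
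$b_j=\sum_i\binom{m+1}{i}w_{j-i}$, and the assertion follows.
\ed

\section{Tensor powers}
\label{tensor-sec}

Here we prove Theorem \ref{main-thm}. We equip a tensor power of $V$ with a differential in which
the potentials of the factors cancel. A cyclic permutation of the factors multiplies this
differential by a root of unity, so its eigenspaces form a periodic complex.

\begin{lem}\label{square-lem}
Assume that the characteristic of $k$ is not $2$. If $Y$ carries a locally contractible linear
matrix factorization of size $r$, then it carries a fiberwise exact pure complex of period $4$
with $d_j=j$ and
$$(b_0,b_1,b_2,b_3)=(r^2+r,\ r^2,\ r^2-r,\ r^2).$$
\end{lem}

\Pf . Choose $\iota\in k$ with $\iota^2=-1$. Let $P$ be the operator equal to $(-1)^i$ on $V_i$.
On $V\ot V$ consider the matrix of linear forms
$$\pa=\de\ot 1+\iota P\ot\de$$
(tensor products of operators are taken without signs). Since $P$ anticommutes with $\de$, we have
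$\pa^2=W+\iota^2W=0$. If $h$ is an odd operator satisfying \eqref{homotopy-eq}, then $P$
anticommutes with $h$ as well, so $\pa(y)(h\ot 1)+(h\ot 1)\pa(y)=\id$. Hence,
$\ker\pa(y)=\im\pa(y)$ for every $y\in Y$.

For $u\in V_a$ and $v\in V_b$ set $\tau(u\ot v)=(-1)^{ab+b}\,v\ot u$. Then
\begin{align*}
\tau\pa(u\ot v)&=(-1)^{ab+b}\bigl((-1)^b\,v\ot\de u-\iota\,\de v\ot u\bigr),\\
\pa\tau(u\ot v)&=(-1)^{ab+b}\bigl(\de v\ot u+\iota(-1)^b\,v\ot\de u\bigr),
\end{align*}
so that $\tau\pa=\iota^{-1}\pa\tau$. On $V_0\ot V_0$ and on $V_1\ot V_1$ the operator $\tau$ is the
usual transposition. It interchanges $V_0\ot V_1$ and $V_1\ot V_0$, and its square on their sum is
$-1$. Therefore, $V\ot V$ is the direct sum of the eigenspaces $U_j=\ker(\tau-\iota^j)$,
$j\in\Z/4$, and they have the stated dimensions. Since $\pa$ maps $U_j$ to $U_{j-1}$, we can take
$C_j=U_j\ot\OO(-j)$.
\ed

In characteristic $2$ we use the third tensor power instead.

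\begin{lem}\label{cube-lem}
In the situation of Theorem \ref{main-thm}(ii) the variety $Y$ carries a fiberwise exact pure
complex of period $3$ with $d_j=j$ and
$$b_0=\frac{n^3+2n}{3},\qquad b_1=b_2=\frac{n^3-n}{3}.$$
\end{lem}

\Pf . Let $\omega\in k$ be a primitive cube root of unity, and let $N_1,N_2,N_3$ denote $N$ acting
on the three factors of $(k^n)^{\ot 3}$. Set
$$\pa=N_1+\omega N_2+\omega^2N_3.$$
Since the $N_i$ commute and $2=0$, we have $\pa^2=(1+\omega^2+\omega^4)W=0$. For the same reason
$h\ot 1\ot 1$ is a contracting homotopy for $\pa(y)$. Let $\tau$ be the cyclic permutation of the
factors such that $\tau N_i\tau^{-1}=N_{i+1}$. Then $\tau\pa=\omega^{-1}\pa\tau$. The operator
$\tau$ fixes $n$ vectors of the standard basis and permutes the others in cycles of length $3$.
Hence, the eigenspaces $U_j=\ker(\tau-\omega^j)$ have the stated dimensions, and we take
$C_j=U_j\ot\OO(-j)$.
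\ed

\noindent
{\it Proof of Theorem \ref{main-thm}}.
The case $m=0$ is clear (in (ii) the homotopy $h$ cannot exist for $n=1$), so let $m\ge 1$.

First, let us prove (i) when the characteristic is not $2$. For the complex of Lemma
\ref{square-lem} we have $\hat b(1)=4r^2$ and $\hat b(i)=2r$, where $i=\sqrt{-1}\in\C$.
Corollary \ref{linear-cor} gives numbers $w_0,\ldots,w_3\ge 0$ with
$$\hat w(1)=4r^2\cdot 2^{-m-1},\qquad \hat w(i)=2r(1+i)^{-m-1}.$$
The absolute values of the real and imaginary parts of $(1+i)^{-m-1}$ add up to
$2^{-\lceil m/2\rceil}$. Therefore,
$$2r\cdot 2^{-\lceil m/2\rceil}=|w_0-w_2|+|w_1-w_3|\le\hat w(1)=2r^2\cdot 2^{-m},$$
which means that $r\ge 2^{\lfloor m/2\rfloor}$.

Next, let us prove (ii). Set $\zeta=\exp(2\pi i/3)$, so that $1+\zeta=-\zeta^{-1}$. For the complex
of Lemma \ref{cube-lem} we have $\hat b(1)=n^3$ and $\hat b(\zeta)=n$. Corollary \ref{linear-cor}
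gives numbers $w_0,w_1,w_2\ge 0$ with
$$\sum_j w_j=n^3\cdot 2^{-m-1},\qquad \sum_j w_j\zeta^{j-m-1}=(-1)^{m+1}n.$$
The real part of a cube root of unity is $1$ or $-1/2$. Hence, $n\le n^3\cdot 2^{-m-1}$ if $m$ is
odd, and $n\le n^3\cdot 2^{-m-2}$ if $m$ is even. In both cases $n\ge 2^{\lfloor m/2\rfloor+1}$.

Finally, in characteristic $2$ part (i) follows from (ii) applied to $N=\de$, with $n=2r$.
\ed

\section{Nilpotent orbits}
\label{orbit-sec}

In this section we prove the analog of Theorem \ref{main-thm} that is needed for group schemes
in odd characteristic. For $e\ge 2$ and $\rho\ge 1$ let $O_{e,\rho}$ be the set of nilpotent
matrices of size $e\rho$ with $\rho$ Jordan blocks of size $e$, and let $\P(O_{e,\rho})$ be its
image in the projective space of matrices.

\begin{thm}\label{orbit-thm}
Assume that the characteristic of $k$ is not $2$. If $\P(O_{e,\rho})$ contains a projective variety
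of dimension $m$ then
$$\rho\ge\frac{3}{8}\cdot 2^{\lfloor m/2\rfloor}.$$
\end{thm}

We will use a pure complex whose differentials have degrees $1$ and $e-1$ alternately. The
following lemma computes the relevant sums of the numbers \eqref{HK-eq}.

\begin{lem}\label{sum-lem}
Let $l\ge 1$ and $0<\eta<1$. To each point $x$ of the set $\{j,\ j+\eta\ |\ 0\le j\le l\}$ assign
the weight $\prod_{x'\neq x}|x-x'|^{-1}$, where $x'$ runs over the other points of this set. Let
$u_j$ and $v_j$ be the weights of $j$ and $j+\eta$. Then $v_j=u_{l-j}$ and
$$\frac{\sum_j(-1)^ju_j}{\sum_j u_j}=\frac{(-1)^l}{(2l-1)!!}\prod_{i=1}^l(\eta+l+1-2i).$$
\end{lem}

\Pf . The first assertion follows from the symmetry $x\mapsto l+\eta-x$. Next, we have
$$u_j^{-1}=j!\,(l-j)!\cdot\eta\prod_{i=1}^j(i-\eta)\prod_{i=1}^{l-j}(i+\eta).$$
Hence, up to a factor independent of $j$, the weight $u_j$ equals
$\binom{l+\eta}{j}\binom{l-\eta}{l-j}$. The sum of these numbers is $\binom{2l}{l}$.
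Their alternating sum $\Phi(\eta)$ is the coefficient of $x^l$ in
$(1-x)^{l+\eta}(1+x)^{l-\eta}$. It is a polynomial in $\eta$ of degree $l$ with the leading
coefficient $(-2)^l/l!$. If $\eta$ is one of the $l$ integers $1-l,3-l,\ldots,l-1$, then
$(1-x)^{l+\eta}(1+x)^{l-\eta}$ is a polynomial of degree $2l$ that changes sign when the order of
its coefficients is reversed, so $\Phi(\eta)=0$. Thus,
$$\Phi(\eta)=\frac{(-2)^l}{l!}\prod_{i=1}^l(\eta+l+1-2i),$$
and it remains to divide by $\binom{2l}{l}$.
\ed

\noindent
{\it Proof of Theorem \ref{orbit-thm}}.
Set $l=\lfloor m/2\rfloor$, $n=e\rho$ and $\theta=1/e$. We can assume that $l\ge 1$ and choose a
projective variety $Y\sub\P(O_{e,\rho})$ of dimension exactly $2l$. Let $N$ be the tautological
matrix of linear forms on $Y$. On $k^n\ot k^n$ consider the operators
$$D=N\ot 1-1\ot N,\qquad D'=\sum_{i=0}^{e-1}N^i\ot N^{e-1-i}.$$
We have $DD'=D'D=0$ on $Y$. At every point of $Y$ the space $k^n\ot k^n$ is a free module over
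$k[x,y]/(x^e,y^e)$, where $x$ and $y$ act by $N\ot 1$ and $1\ot N$. This ring is the quotient of
$k[x,y]/(y^e)$ by the non-zero-divisor $x^e-y^e$, and $D$, $D'$ are the multiplications by two
complementary factors of this element. Therefore, the $2$-periodic complex with the
differentials $D$ and $D'$ is fiberwise exact.

The transposition of the two factors anticommutes with $D$ and commutes with $D'$. Set
$\eps_{2j}=(-1)^j$ and $\eps_{2j+1}=-(-1)^j$. Taking the eigenspace of the transposition with
eigenvalue $\eps_j$ in the $j$th term, we obtain a direct summand of our complex. It is a fiberwise
exact pure complex of period $4$ with
$$d_{2j}=je,\qquad d_{2j+1}=je+1,\qquad b_j=\frac{n^2+\eps_jn}{2}.$$

We claim that for every $a\in\Z$,
\begin{equation}\label{kappa-eq}
\Bigl|\sum_j\eps_j\beta^a_j\Bigr|\le\kappa\sum_j\beta^a_j,\quad\text{where}\quad
\kappa=\frac{1}{(2l-1)!!}\prod_{t\in 2\Z,\ -l<t\le l}|t-\theta|.
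\end{equation}
If $a$ is even then, after a translation and division by $e$, the degrees $d_a,\ldots,d_{a+2l+1}$
become the points of Lemma \ref{sum-lem} with $\eta=\theta$. The signs at $j$ and $j+\eta$ are
opposite, and they alternate with $j$. So the ratio of the two sums in \eqref{kappa-eq} is
$$\pm\frac{\sum_j(-1)^j(u_j-v_j)}{\sum_j(u_j+v_j)}
=\pm\frac{1-(-1)^l}{2}\cdot\frac{\sum_j(-1)^ju_j}{\sum_j u_j}.$$
This is $0$ for even $l$ and $\pm\kappa$ for odd $l$. If $a$ is odd then $\eta=1-\theta$, and the
signs at $j$ and $j+\eta$ agree. The factor $1-(-1)^l$ is replaced by $1+(-1)^l$, and the ratio is
$\pm\kappa$ for even $l$ and $0$ for odd $l$. This proves the claim.

By Proposition \ref{pure-prop}, periodicity and \eqref{kappa-eq},
$$2n=\sum_{j=0}^3\eps_jb_j=\sum_{a=0}^3w_a\sum_{j\in\Z}\eps_j\beta^a_j
\le\kappa\sum_{a=0}^3w_a\sum_{j\in\Z}\beta^a_j=\kappa\sum_{j=0}^3b_j=2\kappa n^2.$$
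Hence, $\rho=\theta n\ge\theta/\kappa$. Let $I$ be the set of nonzero even integers $t$ with
$-l<t\le l$. It consists of the first $l-1$ terms of the sequence $2,-2,4,-4,\ldots$, so
$\prod_{t\in I}|t-\frac12|=(2l-1)!!/2^{l-1}$. Therefore,
$$\rho\ge 2^{l-1}\prod_{t\in I}\frac{|t-\frac12|}{|t-\theta|}.$$
It remains to check that the last product is at least $3/4$. A pair $t=\pm 2i$ contributes at least
$1-1/(16i^2)$, so all pairs together contribute at least $1-\pi^2/96>6/7$. If $l$ is even, there is
one more factor, with $t=l$, which is at least $1-1/(2l)$. For $l=2$ this number is $3/4$ and there
are no pairs. For $l\ge 4$ it is at least $7/8$, and $\frac67\cdot\frac78=\frac34$.
\ed

\section{Supports and complexity}
\label{support-sec}

Here we deduce the bounds for modules from Theorems \ref{main-thm} and \ref{orbit-thm}.
By a {\it cone} we mean $X=\Spec S$, where $S=\bigoplus_{i\ge 0}S_i$ is a finitely generated graded
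commutative algebra with $S_0=k$.

\begin{lem}\label{cut-lem}
Let $X$ be a cone, and let $\varphi:X\to U$ be a morphism to a vector space, whose coordinates are
homogeneous of the same positive degree. Let $\Sigma\sub X$ be a closed subcone containing
$\varphi^{-1}(0)$, and assume that $c=\dim X-\dim\Sigma\ge 1$. Then the image of $X\setminus\Sigma$
in $\P(U)$ contains a projective variety of dimension $c-1$.
\end{lem}

\Pf . Let $X'\sub X$ be the zero locus of $\dim\Sigma$ homogeneous elements that form a system of
parameters on $\Sigma$. Then $\dim X'\ge c$, and $X'\cap\Sigma$ is the vertex. In particular, the
fiber of $\varphi|_{X'}$ over $0$ is supported at the vertex, so $\varphi|_{X'}$ is finite by the
graded Nakayama lemma. Its image is a closed cone of dimension at least $c$, and we take a
subvariety of dimension $c-1$ in the projectivization of this cone.
\ed

First, let us consider a finite-dimensional Lie superalgebra $\fg=\fg_0\oplus\fg_1$ in
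characteristic different from $2$. Following \cite{DS}, set $X=\{x\in\fg_1\ |\ [x,x]=0\}$. Every
$x\in X$ acts on a $\Z/2$-graded $\fg$-module $M$ by an odd operator with square zero. The
{\it associated variety} $X_M\sub X$ consists of those $x$ for which this operator has nonzero
homology.

\begin{thm}\label{super-thm}
Let $M\neq 0$ be a $\fg$-module, and let $c=\dim X-\dim X_M$. Then
$\dim M\ge 2^{\lceil c/2\rceil}$.
\end{thm}

\Pf . We can assume that $c\ge 1$. Then some $x\in X$ acts without homology, so the even and odd
parts of $M$ have the same dimension $r$. Apply Lemma \ref{cut-lem} to the map from $X$ to the
space of odd endomorphisms of $M$, with $\Sigma=X_M$. We get a projective variety of dimension
$c-1$ on which the tautological matrix is a locally contractible linear factorization of $W=0$.
By Theorem \ref{main-thm}(i), $2r\ge 2^{\lfloor(c-1)/2\rfloor+1}=2^{\lceil c/2\rceil}$.
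\ed

Now let $k$ have characteristic $p>0$. For a finite group scheme $G$ we denote by $kG$ the algebra
dual to $k[G]$, and by $\cx_G(M)$ the complexity of a $kG$-module $M$. We will use the following
three results.

(1) The algebra $H^*(G,k)$ is finitely generated \cite{FS}, and its Krull dimension is $\cx_G(k)$.

(2) A class in $H^*(G,k)$ is nilpotent if, for every field extension $K$ of $k$, it restricts to a
nilpotent class on every subgroup scheme of $G_K$ isomorphic to $\G_{a(h)}\times(\Z/p)^s$ for some
$h,s\ge 0$ (see \cite{Suslin}).

(3) Let $G$ be infinitesimal of height at most $h$. Then there is a cone $V(G)=\Spec S$ and an
element $\Theta\in kG\ot S_{p^{h-1}}$ with $\Theta^p=0$ and with the following property. For every
$G$-module $M\neq 0$, the points $v\in V(G)$ such that $\Theta(v)$ does not make $M$ a free
$k[t]/(t^p)$-module form a closed subcone $V(G)_M$ of dimension $\cx_G(M)$ (see \cite{SFB}, and
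\cite[Sec.\ 2]{FP} for the operator $\Theta$).

\begin{thm}\label{group-thm}
Let $G$ be a finite group scheme over $k$ and $M\neq 0$ a $G$-module. Assume that
$c=\cx_G(k)-\cx_G(M)$ is positive. Then
$$\dim M\ge 2^{\lceil c/2\rceil}\ \text{ if } p=2,\qquad
\dim M\ge\frac{3p}{16}\cdot 2^{\lceil c/2\rceil}\ \text{ if } p>2.$$
\end{thm}

\Pf . First, assume that $G$ is infinitesimal. We have $V(G)_k=V(G)$, so $c$ is equal to
$\dim V(G)-\dim V(G)_M$. Apply Lemma \ref{cut-lem} to the map $V(G)\to\End(M)$ given by $\Theta$,
with $\Sigma=V(G)_M$. We obtain that $\dim M=p\rho$ for an integer $\rho$, and that $\P(O_{p,\rho})$
contains a projective variety of dimension $m=c-1$. Note that
$\lfloor m/2\rfloor=\lceil c/2\rceil-1$. For odd $p$ the assertion now follows from Theorem
\ref{orbit-thm}. For $p=2$ every matrix in $O_{2,\rho}$ has zero homology and so admits a contracting
homotopy. Hence, we can apply Theorem \ref{main-thm}(ii) with $W=0$.

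In general, $G=G^0\rtimes G(k)$, where $G^0$ is infinitesimal. For an elementary abelian
$p$-subgroup $E\sub G(k)$ consider the subgroup scheme $H_E=(G^0)^E\times E$. Every subgroup
scheme appearing in (2) is contained in $(H_E)_K$ for some $E$. Hence, the kernel of the map
$$H^*(G,k)\to\prod_E H^*(H_E,k)$$
is a nil ideal. By (1), it follows that $\cx_H(k)\ge\cx_G(k)$ for some $H=H_E$. On the other hand,
$\cx_H(M)\le\cx_G(M)$, since projective $G$-modules are projective over $H$. Thus, the restriction to
$H$ does not decrease $c$. If $E$ has rank $s$ then $kH$ is isomorphic, as an augmented algebra, to
the group algebra of the infinitesimal group scheme $(G^0)^E\times\G_{a(1)}^s$. Complexity depends
only on the algebra, so the assertion follows from the first case.
\ed

\begin{cor}
For every finite group scheme $G$ and every $G$-module $M\neq 0$ one has
$$\cx_G(M)\ge\cx_G(k)-2\log_2\dim M-2.$$
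In particular, the Krull dimension of $H^*(G,k)$ is at most $2\log_2\dim P+2$ for every nonzero
projective $G$-module $P$.
\end{cor}

\Pf . Since $3p/16>1/2$ for odd $p$, we have $\dim M\ge 2^{c/2-1}$ in all cases.
\ed

\begin{rem}
Let $G$ be the product of $l$ copies of the first Frobenius kernel of $SL_2$, and let $M$ be the
exterior tensor product of the Steinberg modules. Then $\cx_G(k)=2l$, and $M$ is projective of
dimension $p^l$. Adding a factor $\G_{a(1)}$ with its regular module gives $c=2l+1$ and
$\dim M=p^{l+1}$. Thus, for $p=2$ Theorem \ref{group-thm} is sharp for every $c$, and for odd $p$ the
base $\sqrt2$ cannot be replaced by a number greater than $\sqrt p$.

Theorem \ref{super-thm} is sharp for every odd $c$. Indeed, let $\fg_0=k$ be central, and let the
bracket on $\fg_1=k^{2l}$ be a nondegenerate symmetric form. Then $X$ is a quadric of dimension
$2l-1$, and the spinor module has dimension $2^l$ and $X_M=\{0\}$.
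\end{rem}

\end{document}
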